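# Inertia of the partial transpose at prescribed rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the rank of a positive semidefinite matrix restricts the inertia of its partial transpose. For two qutrits we find, for each of the thirteen known inertias, the exact set of ranks at which it occurs. For $3\times n$ states of any rank $r$ we classify the nonsingular inertias and decide all singular ones outside four boundary lines. The largest number of negative eigenvalues is $\min\{2n-2,\,n+r-2,\,3r\}$, plus one exactly when $r<n$ are consecutive triangular numbers. For $m\times n$ states we show that $m+n-3$ is the least rank allowing $(m-1)(n-1)$ negative eigenvalues, and for fixed $m$ we determine the inertias of every rank asymptotically.

Keywords: inertia, rank, partial transpose, NPT state, Chern class

## I. Introduction

Partial transposition is the basic test for entanglement. It preserves the positivity of separable states [1], so a state with non-positive partial transpose (an NPT state) is entangled, and its partial transpose is an entanglement witness. The rank of the state also matters. For example, a state whose rank is below one of its local ranks is always NPT [2].

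The inertia measures how far the partial transpose is from being positive. An $m\times n$ state gives at most $(m-1)(n-1)$ negative eigenvalues [3], and Johnston showed that this number is attained [4]. Shen, Chen and Zhao listed the inertias of $2\times n$ states [5]. Feng, Chen, Xu and Shen found thirteen inertias for two qutrits [6]. Liang, Yan, Si and Chen proved that this list is complete, and excluded several inertias of $3\times4$ states [7]. Later work treats decomposable witnesses [8], some special $3\times n$ inertias [9], and the size of the negative eigenvalues [10]. To our knowledge, the ranks at which these inertias occur have not been determined.

In this paper we classify rank and inertia together. Theorem 11 treats $3\times n$ states for all $n$ and all ranks. Theorem 14 refines the main theorem of [7] by giving every possible rank for each two-qutrit inertia. Theorem 15 sharpens Johnston's theorem by finding the least rank that reaches his maximum, and Theorem 16 treats any fixed $m$. The main obstruction is topological, following an idea that Kiem, Kye and Lee used for product vectors [11].

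Sec. II describes states by subspaces. Sec. III excludes inertias, and Sec. IV constructs them for $3\times n$ states. Sec. V completes the two-qutrit case, Sec. VI applies the method in higher dimensions, and Sec. VII concludes.

## II. Preliminaries

An $m\times n$ state is a nonzero positive semidefinite matrix $M=[M_{ik}]_{i,k=0}^{m-1}$ on $\mathbb C^m\otimes\mathbb C^n$. Its partial transpose is $M^\Gamma=[M_{ki}]$. We write $\operatorname{In}M^\Gamma=(a,b,c)$ for the numbers of negative, zero and positive eigenvalues. Invertible local operations and exchange of the two systems preserve this triple and the rank of $M$.

The local ranks of $M$ are the ranks of its two partial traces. If the second local rank, $\operatorname{rank}\sum_iM_{ii}$, is $n'<n$, then $M$ lives on $\mathbb C^m\otimes\mathbb C^{n'}$. So nothing is lost in the following definition. For fixed $m$, we call $(r,n;a,c)$ *realizable* if some $m\times n$ state of rank $r$ and second local rank $n$ has $\operatorname{In}M^\Gamma=(a,b,c)$, where $b=mn-a-c$. This requires $n\le mr$ and $r\le mn$.

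The next result is used only in Sec. V.

**Lemma 1** ([6, 7]). *The partial transposes of two-qutrit NPT states have exactly the inertias $(1,8-c,c)$ for $3\le c\le8$, $(2,7-c,c)$ for $4\le c\le7$, $(3,1,5)$, $(3,0,6)$ and $(4,0,5)$.*

If $\operatorname{rank}M\le r$, write $M_{ik}=A_i^\dagger A_k$ with $A_i\in\mathbb C^{r\times n}$, and put
$$E=\Big\{\sum_k e_k\otimes A_ky:\ y\in\mathbb C^n\Big\}\subseteq\mathbb C^m\otimes\mathbb C^r .$$
Then $\dim E$ is the second local rank of $M$. The *support* of $E$ is the smallest $C\subseteq\mathbb C^r$ with $E\subseteq\mathbb C^m\otimes C$, and its dimension is $\operatorname{rank}M$. Every nonzero subspace $E$ arises from a state.

Let $F$ swap the first two factors of $\mathbb C^m\otimes\mathbb C^m\otimes\mathbb C^r$. For $v=\sum_i e_i\otimes v_i$, put $X=\sum_{i,k}e_i\otimes e_k\otimes A_kv_i$. Then
$$\langle v,M^\Gamma v\rangle=\sum_{i,k}\langle A_kv_i,A_iv_k\rangle=\langle X,FX\rangle. \tag{1}$$
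So when $\dim E=n$, the matrix $M^\Gamma$ is congruent to the form $Q_E$ obtained by restricting $\langle X,FX\rangle$ to $\mathbb C^m\otimes E$.

**Lemma 2.**

(i) *A pure state of Schmidt rank $j$ realizes $\big(1,j;\binom j2,\binom{j+1}2\big)$. Sums of realizable quadruples are realizable.*

(ii) *If $\operatorname{In}Q_E=(a,b,c)$, then*
$$\operatorname{In}Q_{E^\perp}=\Big(r\tbinom m2-a-b,\ b,\ r\tbinom{m+1}2-c-b\Big).$$
*The support of $E^\perp$ is $\mathbb C^r$ unless $E$ contains some $\mathbb C^m\otimes f$ with $f\ne0$. This cannot happen if $m\geq2$ and some $M_{ii}$ is invertible.*

(iii) *If $\operatorname{rank}M<mn$, adding a small generic pure product state raises the rank by one. It preserves $\operatorname{In}M^\Gamma$ if $b=0$, and changes it to $(a,b-1,c+1)$ if $b>0$.*

**Proof.** (i) For a pure state, $Q_E$ is the swap on $\mathbb C^j\otimes\mathbb C^j$ together with a null part. For $E_1\oplus E_2\subseteq\mathbb C^m\otimes(\mathbb C^{r_1}\oplus\mathbb C^{r_2})$ the form is $Q_{E_1}\oplus Q_{E_2}$.

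(ii) The ambient form has inertia $\big(r\binom m2,0,r\binom{m+1}2\big)$. The orthogonal complement of $\mathbb C^m\otimes E$ with respect to this form is $F(\mathbb C^m\otimes E^\perp)$, and $F$ preserves the form. A subspace and its complement have the same radical, of dimension $b$. Their negative indices add up to the ambient one minus $b$, and so do their positive indices. This gives the formula.

A vector $f$ is orthogonal to the support of $E^\perp$ exactly when $\mathbb C^m\otimes f\subseteq E$. If this holds with $f\neq0$, then every $A_i$ has a kernel.

(iii) A generic $x\otimes y$ lies outside the range of $M$. If $b>0$, then $\bar x\otimes y$ also lies outside the range of $M^\Gamma$. ∎

We call $E^\perp$ the *dual* of $E$. This operation is known in invariant theory as castling.

## III. Exclusion of inertias

We give two obstructions. The first compares a state with a direct sum of pure states, and is a quantitative form of the NPT criterion of [2]. Put
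$$\lambda=\lambda(r,n)=\sum_{j\ge1}\max\{0,n-jr\}.$$

**Lemma 3.** *If $(r,n;a,c)$ is realizable, then $a\ge\lambda$ and $c\ge\lambda+n$. If $c=n$, then $a=0$.*

**Proof.** Put $V_0=\mathbb C^n$ and $V_{k+1}=V_k\cap\ker A_k$. Change the basis of $\mathbb C^m$ step by step so that $A_k|_{V_k}$ has maximal rank among the combinations of $A_k|_{V_k},\dots,A_{m-1}|_{V_k}$. If a map has maximal rank in a linear space of maps, then every member of the space sends its kernel into its image. Hence the spaces $C_k=A_k(V_k)$ decrease with $k$. Their dimensions $r_k$ satisfy $r_k\le r$ and $\sum r_k=n$.

Apply $\operatorname{diag}(1,\epsilon,\dots,\epsilon^{m-1})$ to $\mathbb C^m$. As $\epsilon\to0$, the subspace $E$ tends to $\bigoplus_k e_k\otimes C_k$. This is a direct sum of pure states, of which $r_k$ have Schmidt rank greater than $k$. The negative and positive indices cannot increase in a limit. So
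$$a\ge\sum_k kr_k,\qquad c\ge n+\sum_k kr_k,$$
and $\sum_k kr_k=\sum_{j\ge1}(n-r_0-\dots-r_{j-1})\ge\lambda$.

If $c=n$, then $r_0=n$, and we may assume $A_0^\dagger A_0=I$. The Schur complement of this block in $M^\Gamma$ is negative semidefinite. Its trace is $\sum_{i\ge1}\big(\|A_i\|_2^2-\|A_0^\dagger A_i\|_2^2\big)\ge0$. So it vanishes, and $a=0$. ∎

For the second obstruction, let $\mathcal S$ be the tautological bundle on the Grassmannian $\mathrm{Gr}(j,m)$, and let $\mathsf c$ denote the total Chern class [12].

**Lemma 4.** *Let $M$ be an $m\times n$ state of rank at most $r$, and let $M^\Gamma$ have $a$ negative eigenvalues. For $1\le j\le m$, the class $\mathsf c(\Lambda^2\mathcal S)^r\,\mathsf c(\mathcal S)^{-n}$ is the total Chern class of a complex vector bundle of rank $(m-j)n+r\binom j2-a$. If its component of top degree $j(m-j)$ is nonzero, then*
$$a\le(m-j)(n-j)+r\tbinom j2 .$$

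**Proof.** Let $N$ be the negative eigenspace of $M^\Gamma$. Let $S\subseteq\mathbb C^m$ have dimension $j$ and orthogonal projector $P$. For $v\in S\otimes\mathbb C^n$, the vector $X$ of (1) is fixed by $P\otimes I\otimes I$. Therefore
$$\langle v,M^\Gamma v\rangle=\langle X',FX'\rangle,\qquad X'=(P\otimes P\otimes I)X .$$
Let $\pi_S(v)\in\Lambda^2S\otimes\mathbb C^r$ be the antisymmetric part of $X'$. If $\pi_S(v)=0$, then $\langle v,M^\Gamma v\rangle\ge0$, so $v\notin N\setminus\{0\}$. Thus $v\mapsto(\pi_S(v),\,v+N)$ is a continuous, complex linear, fibrewise injective bundle map
$$\mathcal S\otimes\mathbb C^n\longrightarrow(\Lambda^2\mathcal S\otimes\mathbb C^r)\oplus(\mathbb C^{mn}/N).$$
Its cokernel has the stated rank and Chern class. Chern classes vanish in degrees above the rank, which gives the inequality. ∎

The case $j=1$ recovers the known bound $a\le(m-1)(n-1)$. The case $j=2$ brings in the rank.

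**Corollary 5.** *For a $3\times n$ state of rank at most $r$ we have $a\le2n-2$ and $a\le3r$. Moreover $a\le n+r-2$, unless*
$$r=\tbinom s2,\qquad n=\tbinom{s+1}2,\qquad a=n+r-1=s^2-1\qquad\text{for some } s\ge2. \tag{2}$$

**Proof.** The first two bounds are the cases $j=1,3$. For $j=2$ the Grassmannian is a projective plane with hyperplane class $h$. The bundle has rank $n+r-a$ and Chern class
$$(1-h)^r(1+h)^n=1+(n-r)h+\tfrac12\big((n-r)^2-(n+r)\big)h^2 .$$
Suppose $a\ge n+r-1$. Then $(n-r)^2=n+r$. Also $a\le2n-2$ gives $n>r$. So $r$ and $n$ are as in (2), with $s=n-r$. The first Chern class is nonzero, so $a=n+r-1$. ∎

The same pairs of triangular numbers occur among the exceptional cases of [11].

## IV. Inertias of $3\times n$ states of given rank

We show that the bounds above are nearly sufficient for $m=3$. Our target is the region
$$a\ge\max\{0,\ n-r+2,\ 2n-3r+2\},\qquad c\ge\max\{n+2,\ 2n-r+2,\ 3n-3r\},\qquad a+c\le3n. \tag{3}$$
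By Lemma 2(ii), the dual of $(r,n;a,c)$ is
$$(r,\ 3r-n;\ c+3r-3n,\ a+6r-3n).$$
Duality exchanges the three lower bounds on $a$ with the three lower bounds on $c$. So it preserves (3).

We begin with two direct constructions. The first holds for every $m$. It uses the antidiagonal structure that also underlies [4].

**Lemma 6.** *If $m+n-1\le r\le mn$, $c\ge m+n-1$, $a\ge0$ and $a+c\le mn$, then $(r,n;a,c)$ is realized by a state with invertible diagonal blocks.*

**Proof.** Put $x(u)=(1,u,\dots,u^{m-1})$ and $y(u)=(1,u,\dots,u^{n-1})$. Let $P(u)$ and $\widetilde P(u)$ be the projectors onto $x(u)\otimes y(u)$ and $x(\bar u)\otimes y(u)$. Partial transposition exchanges them.

The vectors $x(u)\otimes y(u)$ span a space $\mathcal H$ of dimension $m+n-1$. The matrix $M_0=P(1)+\dots+P(m+n-1)$ equals $M_0^\Gamma$ and has range $\mathcal H$. The functions $\bar u^iu^l$ are linearly independent, so the vectors $x(\bar u)\otimes y(u)$ span the whole space. Choose $(m-1)(n-1)$ points $u_k$ for which they form a basis modulo $\mathcal H$, and put
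$$M=M_0+\sum_k\eta_kP(u_k)+\sum_k\eta_k'\widetilde P(u_k),$$
with small real $\eta_k$ and small $\eta_k'\ge0$. Then $M\ge0$ has rank $m+n-1+\#\{k:\eta_k'>0\}$. The matrix $M^\Gamma$ is congruent to $I_{m+n-1}\oplus\operatorname{diag}(\eta_k)$. ∎

**Lemma 7.** *For every $s\ge2$, the values (2) are realizable with $b=0$. For $s\ge3$, so is the dual, which has $r=\binom s2$, $n=s^2-2s$ and $a=\binom{s-1}2$.*

**Proof.** Take $E=\mathrm{Sym}^{s-1}\mathbb C^3\subseteq\mathbb C^3\otimes\mathrm{Sym}^{s-2}\mathbb C^3$. On $\mathbb C^3\otimes E$, the projector onto $\mathrm{Sym}^s\mathbb C^3$ is $\Pi=\frac1s\big(I+\sum_{k=2}^sF_{1k}\big)$, where $F_{1k}$ swaps the factors $1$ and $k$. All the $F_{1k}$ define the same form on this space. So $Q_E$ is the form of $(s\Pi-I)/(s-1)$. It is nonsingular, with $c=\binom{s+2}2$ and $a=s^2-1$.

The supports of $E$ and $E^\perp$ are $U(3)$-invariant. By irreducibility each is the whole space when it is nonzero. ∎

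The remaining constructions are graded. Let $f_k$ be an orthonormal basis indexed by $\mathbb Z$ or $\mathbb Z/r$. For each $l$, identify $\mathbb C^3$ with the span of $e_0\otimes f_l$, $e_1\otimes f_{l-1}$ and $e_2\otimes f_{l-2}$. Choose subspaces $E_l\subseteq\mathbb C^3$ and put $E=\bigoplus_lE_l$. Then $Q_E=\bigoplus_uB_u$, where the block $B_u$ is the form
$$\sum_{i,k=0}^2\overline{X_{ik}}X_{ki}\quad\text{on the $3\times3$ matrices $X$ whose row $i$ lies in }E_{u-i}.$$
The proof of Lemma 2(ii) applies to a single block. Replacing its three row spaces by their orthogonal complements changes its inertia $(a,b,c)$ to $(3-a-b,\,b,\,6-c-b)$.

Each nonzero $E_l$ will be the line $\mathbb Cw_l$ or the plane $w_l^\perp$, where
$$w_l=(p_l,1,q_l),\qquad p_l\ge0,\quad q_l\in\mathbb C .$$
Let $\zeta_u$ be the phase of $q_u/q_{u-1}$. For $\sigma=\pm1$ and small $\epsilon>0$, the *standard moduli of sign $\sigma$* are
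$$p_l^2=G_l/G_{l-1},\qquad|q_l|^2=G_{l-2}/G_{l-1},\qquad G_k=1+\sigma\epsilon(2^k+3^k).$$
Only finitely many indices are used, so these moduli are $1+O(\epsilon)$.

**Lemma 8.**

(i) *If the three row spaces are lines, then $B_u$ is congruent to $(1)\oplus S_u$, where $S_u$ is the Hermitian matrix*
$$S_u=\begin{pmatrix}p_u^2-p_{u-1}^2&\bar q_up_{u-2}-\bar q_{u-1}p_{u-1}\\ *&|q_{u-2}|^2-|q_{u-1}|^2\end{pmatrix}.$$

(ii) *For standard moduli of sign $\sigma$, the matrix $\sigma S_u$ is positive definite when $\zeta_u=1$. For every $\zeta_u$, its diagonal entries are positive and $O(\epsilon)$, and its off-diagonal entry has modulus $|\zeta_u-1|+O(\epsilon)$.*

(iii) *Suppose that the moduli are $1+O(\epsilon)$ and that both lines and planes occur among the row spaces. There is a continuous function $\Delta_u=-1-2\operatorname{Re}\zeta_u+O(\epsilon)$ that determines $\operatorname{In}B_u$ as follows.*

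| | $\Delta_u>0$ | $\Delta_u=0$ | $\Delta_u<0$ |
|---|---|---|---|
| one plane | $(2,0,2)$ | $(1,1,2)$ | $(1,0,3)$ |
| two planes | $(1,0,4)$ | $(1,1,3)$ | $(2,0,3)$ |

**Proof.** Let $W$ have rows $w_u,w_{u-1},w_{u-2}$, and put $H_{ik}=\overline{W_{ik}}W_{ki}$.

(i) The matrix of $B_u$ is $H$, and $S_u$ is the Schur complement of $H_{11}=1$.

(ii) When $\zeta_u=1$ we may take the $q_l$ positive. Then $H$ is congruent to
$$[G_{u-i-k}]=v_1v_1^T+\sigma\epsilon2^uv_2v_2^T+\sigma\epsilon3^uv_3v_3^T,\qquad v_t=(1,t^{-1},t^{-2})^T.$$
The three vectors are independent, so $\sigma S_u>0$. The other claims follow from (i).

(iii) Suppose that row $i$ lies in a plane and rows $k,k'$ lie in lines. First let row $i$ be unrestricted. The resulting form in five variables has matrix
$$\widehat B=(1)\oplus\begin{pmatrix}0&D\\D^\dagger&N\end{pmatrix},$$
where $D=\operatorname{diag}(W_{ki},W_{k'i})$ and $N$ is the principal submatrix of $H$ on $k,k'$. Its inertia is $(2,0,3)$.

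The block $B_u$ is the restriction of $\widehat B$ to the hyperplane orthogonal to $w=(W_{ii},W_{ik},W_{ik'},0,0)^T$. Its inertia is therefore given by the first row of the table, with
$$\Delta_u=w^\dagger\widehat B^{-1}w=|W_{ii}|^2-g^\dagger Ng,\qquad g=(W_{ik}/W_{ki},\ W_{ik'}/W_{k'i})^T.$$
When all moduli equal $1$, we have $g^\dagger Ng=2+2\operatorname{Re}(H_{01}H_{12}H_{20})$ and $H_{01}H_{12}H_{20}=\zeta_u$. This gives the estimate for $\Delta_u$. The second row of the table follows by taking complements. ∎

We now use a path of lines for $r\in\{n,n+1\}$, and a cycle of lines and planes for $r<n<2r$.

**Lemma 9.** *Let $r\in\{n,n+1\}$. If (3) holds and $b\le1$, then $(r,n;a,c)$ is realized by a state with $M_{11}$ invertible. Also $(3,3;1,c)$ is realizable for $c=6,7,8$.*

**Proof.** Put $z=n+2-r\in\{1,2\}$. Conditions (3) say that $a\ge z$, $c\ge n+2$ and $a+c\le 3n$, so $n\ge2$.

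Index by $\mathbb Z$. Let $E_l=\mathbb Cw_l$ for $1\le l\le n$, and $E_l=0$ otherwise. Set $q_1=0$, and if $z=2$ set also $p_n=0$. All other moduli will be close to $1$. The support of $E$ is spanned by $f_0,\dots,f_n$, with $f_n$ omitted if $z=2$. So the rank is $r$. The middle entries of the $w_l$ make $M_{11}$ invertible.

The end blocks are $B_1=(p_1^2)$ and $B_{n+2}=(|q_n|^2)$. Each of $B_2,\dots,B_{n+1}$ has a diagonal entry $1$. Taking Schur complements, $Q_E$ is congruent to
$$I_{n+2}\oplus(p_2^2-p_1^2)\oplus S_3\oplus\dots\oplus S_n\oplus(|q_{n-1}|^2-|q_n|^2). \tag{4}$$
The phases $\zeta_3,\dots,\zeta_n$ are independent. Setting $q_1=0$ or $p_n=0$ only lowers one diagonal entry of (4), to about $-1$. At $\zeta_u=-1$, the off-diagonal entry of $S_u$ has modulus close to $2$, so $\det S_u<0$. There are three cases.

(Case 1) $a\ge n$. Take the other moduli standard of sign $-1$. The two scalar summands are negative, and each $S_u$ is negative definite at $\zeta_u=1$. By turning $\zeta_u$ towards $-1$, we can give each $S_u$ any of the inertias $(2,0,0)$, $(1,1,0)$, $(1,0,1)$. This gives all $a$ with $n\le a\le2n-2-b$.

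(Case 2) $a\in\{n-2,n-1\}$. Take every $\zeta_u=-1$, so that each $S_u$ has inertia $(1,0,1)$. For $n\ge3$, choose $p_1$ and $|q_n|$ to make each scalar summand negative, zero or positive, as required. For $n=3$ and $z=2$ this also gives the last assertion of the lemma. For $n=2$, only $z=a=1$ occurs. Then the second scalar is negative and the first is free.

(Case 3) $z\le a\le n-3$. Take the other moduli standard of sign $+1$. Both scalars are positive. The $z$ matrices $S_u$ affected by the zeros have inertia $(1,0,1)$. Each of the other $n-2-z$ can be given any of the inertias $(0,0,2)$, $(0,1,1)$, $(1,0,1)$. This gives all $a$ with $z\le a\le n-2-b$. ∎

**Lemma 10.** *Let $r<n<2r$. If (3) holds and $b\le1$, then $(r,n;a,c)$ is realizable.*

**Proof.** Here (3) says that $n-r+2\le a\le n+r-2-b$. If $r=2$, the only case is $(2,3;3,6)$, which follows from Lemma 2(i) and (iii). So let $r\ge3$ and $t=n-r$.

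Index by $\mathbb Z/r$. For $1\le l\le t$, let $E_l=w_l^\perp$ with standard moduli of sign $+1$. For $t<l\le r$, let $E_l=\mathbb Cw_l$ with standard moduli of sign $-1$. Then $\dim E=n$, and both $E$ and $E^\perp$ have support $\mathbb C^r$. The phases $\zeta_u$ are arbitrary, subject to $\prod_u\zeta_u=1$.

Call a block *mixed* if it involves both lines and planes. On the other blocks start with $\zeta_u=1$. By Lemma 8(ii) and complementation, a block of three lines then has inertia $(2,0,1)$, and a block of three planes has inertia $(3,0,3)$. On the mixed blocks start as follows.

| range of $t$ | numbers of planes in the mixed blocks | their phases |
|---|---|---|
| $2\le t\le r-2$ | $1,1,2,2$ | $-1,-1,1,1$ |
| $t=1$ | $1,1,1$ | $-1,-1,1$ |
| $t=r-1$ | $2,2,2$ | $1,1,1$ |

For $t\ge2$, there are $t-2$ blocks with three negative eigenvalues, and all others have two. For $t=1$, one block has one negative eigenvalue, and all others have two. In both cases $a=n+r-2$ and $b=0$.

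We now deform the phases so that $r-2$ blocks, one at a time, each lose a negative eigenvalue.

First treat the blocks that are not mixed. Rotate their phases successively through the angle $1/(10r)$, and compensate on the second mixed block. That phase moves by less than $1/10$ in total, so its block keeps its inertia. For small $\epsilon$, Lemma 8(ii) shows that each rotated block loses one negative eigenvalue and passes through nullity one on the way. There are $r-4$ such blocks in the first row of the table, and $r-3$ in the other rows.

Next treat the mixed blocks. By Lemma 8(iii), these change only near $\operatorname{Re}\zeta_u=-1/2$.

- If $2\le t\le r-2$, rotate the first phase by $\varphi\in[0,\pi]$ and the third by $-\varphi$. The first block changes near $\varphi=\pi/3$, and the third near $\varphi=2\pi/3$.
- If $t=1$, do the same for $\varphi\in[0,\pi/2]$. Only the first block changes.
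- If $t=r-1$, rotate the first phase by $\varphi\in[0,\pi]$ and the other two by $-\varphi/2$. Only the first block changes.

Each change again passes through nullity one and removes one negative eigenvalue. We obtain all $a$ with $n\le a\le n+r-2-b$, for $b=0,1$.

Finally, suppose $a\le n-1$. The dual quadruple has $n'=3r-n$ with $r<n'<2r$, and $a'=3r-a-b\ge n'$. It has just been constructed, and we take its dual. ∎

We can now state the result for $3\times n$ states.

**Theorem 11.** *Let $m=3$ and $1\le r\le3n$.*

(i) *If $(r,n;a,c)$ is realizable, then $a\ge\max\{0,n-r,2n-3r\}$ and $c\ge\max\{n,2n-r,3n-3r\}$.*

(ii) *If (3) holds, then $(r,n;a,c)$ is realizable.*

(iii) *If $a+c=3n$, then $(r,n;a,c)$ is realizable if and only if (3) holds or $(r,n,a)$ is one of*
$$(r,\,3r,\,3r),\qquad\Big(\tbinom s2,\ \tbinom{s+1}2,\ s^2-1\Big),\qquad\Big(\tbinom s2,\ s^2-2s,\ \tbinom{s-1}2\Big)\qquad(s\ge3).$$

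(iv) *The largest number of negative eigenvalues of $M^\Gamma$, over all $3\times n$ states $M$ of rank $r$, is*
$$\min\{2n-2,\ n+r-2,\ 3r\}+\delta,$$
*where $\delta=1$ if $(r,n)=\big(\binom s2,\binom{s+1}2\big)$ for some $s\ge2$, and $\delta=0$ otherwise.*

**Proof.** (i) This is Lemma 3.

(ii) First let $r\ge n$. If $r\ge n+2$, the lower bounds in (3) are $a\ge0$ and $c\ge n+2$, and Lemma 6 applies. If $r\in\{n,n+1\}$ and $b\le1$, Lemma 9 applies. If $r\in\{n,n+1\}$ and $b\ge2$, then $(r-1,n-1;a,c-1)$ satisfies (3). We use induction and add the product state $(1,1;0,1)$, with first factor $e_1$, as a direct summand. All these states have $M_{11}$ invertible.

Next let $n\ge2r$. Conditions (3) force $n<3r$, so the dual quadruple has $1\le n'\le r$. Realize it as above. If $r>3n'$, use Lemma 6 with rank $3n'$ and regard $E$ as a subspace of $\mathbb C^3\otimes\mathbb C^r$. By Lemma 2(ii), $E^\perp$ realizes $(r,n;a,c)$.

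Finally let $r<n<2r$. For $b\le1$, use Lemma 10. For $b\ge2$, the quadruple $(r-1,n-1;a,c-1)$ again satisfies (3), and we conclude by induction.

(iii) Sufficiency follows from (ii), Lemma 7, and the direct sum of $r$ pure states of Schmidt rank three. For necessity, $n=3r$ makes $E$ the whole space, so $a=3r$. Let $n<3r$. Corollary 5 applied to $E$ gives the three bounds on $c=3n-a$. Applied to $E^\perp$, it gives the three bounds on $a$. The only exceptions are (2) and its dual.

(iv) The upper bound is Corollary 5. The case $\delta=1$ is attained by Lemma 7. For $n\ge3r$, the value $3r$ is attained by a direct sum of pure states.

Let $n<3r$ and $\delta=0$, and put $a=\min\{2n-2,n+r-2,3r\}$. Then $(r,n;a,3n-a)$ satisfies (3) if $r\ge3$, or if $r=2$ and $2\le n\le4$. The cases $(r,n)=(1,1),(1,2),(2,1)$ are immediate. For $(r,n)=(2,5)$, the dual of $(2,1;0,2)$ has $a=5$. ∎

For example, for $3\times4$ states of rank $1,2,3,4$ the maxima are $3,4,5,6$.

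## V. Ranks of two-qutrit states

For two qutrits we can also settle the cases that lie between parts (i) and (ii) of Theorem 11. We need one lemma on small ranks and one on large ranks.

**Lemma 12.** *Let $M$ be a two-qutrit state of rank two with both local ranks three. Then $c-a=3$ or $(a,c)=(1,5)$. The pairs $(a,c)=(1,4),(2,5),(1,5)$ all occur.*

**Proof.** Write $M=|\psi_1\rangle\langle\psi_1|+|\psi_2\rangle\langle\psi_2|$, and regard $\psi_1,\psi_2$ as a pencil of $3\times3$ matrices.

Suppose that the pencil is singular. Since both local ranks are three, its Kronecker form [13] is
$$\psi_1=|00\rangle+|12\rangle,\qquad\psi_2=|01\rangle+|22\rangle .$$
Then $M^\Gamma$ is the identity on $|00\rangle,|01\rangle,|12\rangle,|22\rangle$, and its only other entries couple $|02\rangle$ to $|10\rangle+|21\rangle$. So $(a,c)=(1,5)$.

Suppose that the pencil is regular. After a unitary mixing of $\psi_1,\psi_2$ and a local operation, it is $(I,J)$ with $J$ in Jordan form. Then $M^\Gamma$ acts on matrices by
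$$X\mapsto X^T+\bar JX^TJ .$$
Partition $X$ according to the Jordan blocks. Opposite off-diagonal blocks of $X$ are exchanged, so they contribute nothing to $c-a$. On a diagonal block with eigenvalue $d$, the map stays invertible while the nilpotent part of $J$ is scaled to zero. At the end it is $1+|d|^2$ times transposition, which contributes the size of the block. Hence $c-a=3$.

The choices $J=\operatorname{diag}(1,-1,1)$ and $J=\operatorname{diag}(1,-1,0)$ give $(1,4)$ and $(2,5)$. ∎

**Lemma 13.** *Let $M$ be a two-qutrit NPT state. If $c=3$, then $\operatorname{rank}M\le4$. If $c=4$, then $\operatorname{rank}M\le6$.*

**Proof.** If $c=3$, Lemma 3 shows that neither local rank is three. So the rank is at most four.

Let $c=4$, and suppose that $K=\ker M$ has dimension at most two. The form of $M^\Gamma$ is nonpositive on some five-dimensional space $L$. If $x\otimes y\in L$, then $\langle\bar x,y|M|\bar x,y\rangle\le0$, so $\bar x\otimes y\in K$.

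We claim that $K$ is a two-dimensional space of product vectors. Otherwise $K$ contains at most two product directions. Then $\mathbb P(L)$ meets the Segre variety, which has dimension four and degree six, in at most two points. So the intersection is not transversal at some point $x\otimes y$. That is, $L$ contains a vector $x'\otimes y+x\otimes y'$ not proportional to $x\otimes y$. The cross term vanishes:
$$\langle x',y|M^\Gamma|x,y'\rangle=\langle\bar x,y|M|\bar x',y'\rangle=0 .$$
Both diagonal terms are nonnegative and their sum is nonpositive. So $\bar x'\otimes y$ and $\bar x\otimes y'$ lie in $K$. One of them spans, with $\bar x\otimes y$, a two-dimensional space of product vectors. This proves the claim.

Up to local unitaries and exchange of the systems, $K=\operatorname{span}\{|00\rangle,|01\rangle\}$. The projector $\Pi$ onto $K^\perp$ satisfies $\Pi^\Gamma=\Pi$, and $M-\epsilon\Pi$ is a state for small $\epsilon>0$. Its partial transpose is nonpositive on $L$, and negative definite on a complement of $L\cap K$ in $L$. So it has $a\ge3$ and $c\le4$, contrary to Lemma 1. ∎

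**Theorem 14.** *A two-qutrit NPT state $M$ with given rank and given $\operatorname{In}M^\Gamma$ exists if and only if the pair appears in the following table.*

| $\operatorname{In}M^\Gamma$ | $\operatorname{rank}M$ |
|---|---|
| $(1,5,3)$ | $1,\dots,4$ |
| $(1,4,4)$, $(2,3,4)$ | $2,\dots,6$ |
| $(3,0,6)$ | $1,\dots,9$ |
| $(1,3,5)$, $(2,2,5)$ | $2,\dots,9$ |
| $(1,2,6)$, $(1,1,7)$, $(1,0,8)$, $(2,1,6)$, $(2,0,7)$, $(3,1,5)$, $(4,0,5)$ | $3,\dots,9$ |

**Proof.** The inertias are those of Lemma 1, and Lemma 13 gives the upper limits on the rank. Entangled pure states give exactly $(1,5,3)$ and $(3,0,6)$. The inertias in the last row have $a+c\ge7$, so they require both local ranks to be three. Lemma 12 then excludes them in rank two.

It remains to construct the states. Theorem 11(ii) with $n=3$ gives every listed inertia with $c\ge5$ in ranks $4,\dots,9$. It also gives those with $c\ge5$ and $a\ge2$ in rank three, and $(3,0,6)$ in rank two. With $n=2$, it gives $(2,3,4)$ in ranks $2,\dots,6$ and $(1,4,4)$ in ranks $3,\dots,6$.

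Lemma 12 gives $(1,4,4)$, $(1,3,5)$ and $(2,2,5)$ in rank two. Applying Lemma 2(iii) to the first of these gives $(1,3,5)$ in rank three. Lemma 9 gives $(1,2,6)$, $(1,1,7)$ and $(1,0,8)$ in rank three. Finally, Lemma 2(iii) applied within $\mathbb C^2\otimes\mathbb C^2$ to an entangled pure state gives $(1,5,3)$ in ranks $2,3,4$. ∎

## VI. Applications

We now let $m$ be arbitrary. First we find the rank needed to attain the maximum in Johnston's theorem [4].

**Theorem 15.** *For $m,n\ge2$, the least rank of an $m\times n$ state whose partial transpose has $(m-1)(n-1)$ negative eigenvalues is $m+n-3$.*

**Proof.** Apply Lemma 4 with $j=2$ and $r=m+n-4$. Let $x,y$ be the Chern roots of $\mathcal S^*$. The integral over $\mathrm{Gr}(2,m)$ of a symmetric class $f(x,y)$ is the coefficient of $x^{m-1}y^{m-2}$ in $(x-y)f$ [12]. Here
$$f=(1-x-y)^r(1-x)^{-n}(1-y)^{-n}.$$
Write this coefficient as a residue and substitute $x=u/(1+u)$ and $y=v/(1+v)$. It becomes the coefficient of $u^{m-1}v^{m-2}$ in
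$$(u-v)(1-uv)^r(1+u)^{m+n-3-r}(1+v)^{m+n-4-r}=(u-v)(1+u)(1-uv)^r .$$
This equals $(-1)^m\binom{m+n-4}{m-2}\ne0$. So every state of rank at most $m+n-4$ has
$$a\le(m-2)(n-2)+m+n-4=(m-1)(n-1)-1 .$$

Conversely, Lemma 6 gives a state with range $\mathcal H$ and $a=(m-1)(n-1)$. If the range of a state contains a product vector, subtract the largest multiple of its projector that preserves positivity. This lowers the rank by one and does not decrease $a$.

We can do this twice, because every hyperplane of $\mathcal H$ contains a product vector. Indeed, its equation evaluated at $x(u)\otimes y(u)$ is a polynomial in $u$. Either this polynomial has a root, or it is constant and the hyperplane contains $e_{m-1}\otimes e_{n-1}$. The resulting state has rank $m+n-3$. ∎

Next we show that, for each fixed $m$, the bounds of Lemma 3 describe the inertias up to an error $o(n)$.

**Theorem 16.** *Fix $m\ge2$ and put $D=\lfloor m^2/4\rfloor$. Suppose $n\le mr$, $r\le mn$ and*
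$$a\ge\lambda(r,n),\qquad c\ge\lambda(r,n)+n,\qquad a+c\le mn .$$
*Then some realizable $(r,n;a',c')$ has $|a-a'|+|c-c'|=O(r^{1-1/D})$, with a constant depending only on $m$.*

**Proof.** For $r\ge m+n-1$, use Lemma 6. For $n<r<m+n-1$, add fewer than $m$ product states to a solution of rank $n$. So assume $r\le n$.

We first treat $R$ pure summands of the same Schmidt rank $j$, where $1\le j<m$. Put $d=j(m-j)\le D$. Let $k,l$ range over $\{0,\dots,j-1\}$ and $\alpha,\beta$ over $\{j,\dots,m-1\}$. Given $R\times R$ matrices $T_{\alpha k}$, put
$$E=\Big\{\sum_ke_k\otimes y_k+\sum_{\alpha,k}e_\alpha\otimes T_{\alpha k}y_k:\ y_k\in\mathbb C^R\Big\}.$$
This subspace has dimension $jR$ and support $\mathbb C^R$. An element $X\in\mathbb C^m\otimes E$ has free components $Z_{kl}=X_{kl}$ and $Y_{\alpha k}=X_{\alpha k}$, and $X_{i\beta}=\sum_kT_{\beta k}X_{ik}$ for every $i$. Put $W_{kl}=\sum_\alpha T_{\alpha l}^\dagger Y_{\alpha k}$ and $Z'=Z+FW$. Completing the square gives
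$$\langle X,FX\rangle=\langle Z',FZ'\rangle+\sum_{\alpha,\beta,k,l}\big\langle Y_{\alpha k},\,[T_{\beta k}^\dagger,T_{\alpha l}]\,Y_{\beta l}\big\rangle. \tag{5}$$
For $j=1$, the last term is the commutator matrix used to define joint hyponormality [14].

Take $\mathbb C^R=(\mathbb C^N)^{\otimes d}$, and let the $d$ matrices $T_{\alpha k}$ be one weighted shift $T$ acting on different tensor factors. Only the terms with $(\alpha,k)=(\beta,l)$ survive in (5). The diagonal matrix $[T^\dagger,T]$ can have $p$ negative and $q$ positive entries for any $p,q\ge1$ with $p+q\le N$. So, compared with $N^d$ pure summands, we gain $dN^{d-1}p$ negative and $dN^{d-1}q$ positive eigenvalues.

Now take a direct sum of $r$ pure states whose Schmidt ranks add up to $n$ and differ by at most one. Its inertia is $(\lambda,b_0,\lambda+n)$ for some $b_0$. Write $a=\lambda+\theta_-b_0$ and $c=\lambda+n+\theta_+b_0$, where $\theta_\pm\ge0$ and $\theta_-+\theta_+\le1$.

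A group of $R$ summands of Schmidt rank $j<m$ contributes $dR$ to $b_0$. Put $N=\lfloor R^{1/d}\rfloor$. If $N\ge2$, replace $N^d$ of these summands by the construction above, with $p=\theta_-N+O(1)$ and $q=\theta_+N+O(1)$. The gains are $\theta_\mp dR+O(R^{1-1/d})$. If $N<2$, then $R$ is bounded and we leave the group unchanged. Adding the contributions of the at most two groups proves the theorem. ∎

## VII. Conclusions

We have found all pairs of rank and inertia for two-qutrit NPT states. For $3\times n$ states of any rank, we have found all nonsingular inertias and the exact maximum number of negative eigenvalues. In every dimension we have found the least rank that attains $(m-1)(n-1)$ negative eigenvalues.

Two questions remain open. For $m=3$ and $n\ge4$, Theorem 11 does not decide all singular inertias with $a\in\{\lambda,\lambda+1\}$ or $c\in\{\lambda+n,\lambda+n+1\}$. For $m\ge4$, we do not know whether the error in Theorem 16 can be bounded independently of $r$.
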